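\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb,amsthm,amsmath,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\lomegaone}{\ensuremath{\mathcal{L}_{\omega_1,\omega}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\restrict}{\upharpoonright}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Col}{Col}

\title{Non-Absoluteness of Model Existence without Large Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedman, Hyttinen and Koerwien studied whether the statement ``$\phi$ has a model of size $\aleph_\beta$'', for an $\lomegaone$-sentence $\phi$, is absolute between transitive models of ZFC+GCH. It is absolute for $\beta\le 1$. For countable $\beta\ge2$, counterexamples were known from an inaccessible cardinal when $\beta$ is a double successor, and, by a theorem of Milovich and Souldatos, from a Mahlo cardinal in general.

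We determine the exact consistency strength in every case. For $3\le\beta<\omega_1$, and in particular at $\aleph_\omega$, no large cardinal is needed: absoluteness fails between $L$ and a forcing extension of $L$ that satisfies GCH. This answers a question of Milovich and Souldatos. From one inaccessible cardinal, the same sentences give a counterexample for all $2\le\beta<\omega_1$ at once.

Finally, we prove that the inaccessible cannot be avoided at $\aleph_2$. Model-existence in $\aleph_2$ is absolute between models of CH that contain a simplified $(\omega_1,1)$-morass.
\end{abstract}
\maketitle

\section{Introduction}

Let $V\subseteq W$ be transitive models of ZFC with the same ordinals. Model-existence in $\aleph_\beta$ is \emph{absolute} between them if they agree on the statement ``$\phi$ has a model of size $\aleph_\beta$'' for every $\lomegaone$-sentence $\phi$ of $V$. Each model computes $\aleph_\beta$ for itself. Absoluteness always holds for $\beta\le1$, and for countable $\beta\ge2$ it can be destroyed by changing the size of the continuum \cite{FHK}. The problem becomes harder when both models are required to satisfy GCH. Two results are known in that setting.

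\begin{Thm}[Friedman, Hyttinen, Koerwien \cite{FHK}]\label{FHK}
Let $\beta$ be countable. Model-existence in $\aleph_\beta$ is consistently non-absolute between models of ZFC+GCH, relative to an inaccessible cardinal if $\beta$ is a double successor, and relative to a supercompact cardinal for every other $\beta>\omega$.
\end{Thm}

\begin{Thm}[Milovich, Souldatos \cite{MS}]\label{MS}
For each $2\le\beta<\omega_1$ there is an $\lomegaone$-sentence that has a model of size $\aleph_\beta$ if $V=L$. Relative to a Mahlo cardinal, it is consistent with ZFC+GCH that none of these sentences has a model of size greater than $\aleph_1$.
\end{Thm}

The sentences of Theorem~\ref{FHK} code Kurepa families and special Aronszajn trees. Those of Theorem~\ref{MS} code coherent special Aronszajn trees, which allows the case $\beta=\omega$ to be included. In both proofs the large models are removed by removing these combinatorial objects, and this is where large cardinals enter. The first open problem of \cite{MS} asks whether the Mahlo cardinal can be weakened, and whether large cardinals are needed at all. We know of no later progress on it. We give the following complete answer.

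\begin{enumerate}[(a)]
\item For $3\le\beta<\omega_1$ no large cardinal is needed. A single forcing extension of $L$ satisfies GCH and disagrees with $L$ about model-existence in all these $\aleph_\beta$ (Theorem~\ref{main}(2)).
\item The conclusion of Theorem~\ref{MS} follows, for different sentences, from an inaccessible cardinal (Theorem~\ref{main}(3)).
\item Non-absoluteness in $\aleph_2$ between models of CH implies that there is an inaccessible cardinal in $L$ (Theorem~\ref{lower}). Thus neither the range of $\beta$ in (a) nor the hypothesis in (b) can be improved.
\end{enumerate}

Our sentences describe the $\omega$-models of the theory of $L_{\aleph_\alpha}$. Such models may be ill-founded, and many of their cardinals may have the same true size. We show nevertheless that, under CH, an $\omega_2$-closed forcing adds no new isomorphism type of such a model (Theorem~\ref{nonew}). After enough cardinals are collapsed to $\aleph_2$, all the models are therefore small.

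The proof climbs through the cardinals of the model. At a cardinal of uncountable true cofinality, condensation shows that any two possible continuations of the model are comparable. At a cardinal of countable true cofinality this is no longer available, and we use Jensen's global square sequence. An ordinal is called \emph{singular} if it is a limit ordinal greater than its cofinality, and ZFC$^-$ is ZFC without the power set axiom.

\begin{Thm}[Jensen; see \cite{Jensen,Friedman,FK}]\label{square}
Assume $V=L$. There is a sequence $\langle C_x\mid x\text{ singular}\rangle$, definable without parameters, with the following properties.
\begin{enumerate}
\item $C_x$ is club in $x$ and $\otp(C_x)<x$.
\item If $z<x$ is a limit point of $C_x$, then $z$ is singular and $C_z=C_x\cap z$.
\item If $L_\theta\models\mathrm{ZFC}^-$ and $x$ is singular in $L_\theta$, then $C_x\in L_\theta$, and the definition of the sequence yields $C_x$ when evaluated in $L_\theta$.
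\end{enumerate}
\end{Thm}

Clause (3) records the form of the construction in \cite{Friedman} or \cite{FK}: the set $C_x$ is defined uniformly from the first level of the constructible hierarchy at which $x$ is singularized.

For (c) we build a model of size $\aleph_2$ along a morass. The following theorem combines the existence of morasses in $L[A]$ for $A\subseteq\omega_1$ with Velleman's equivalence between morasses and simplified morasses. It is discussed in \cite{Wehrung}. We list only the properties that we use.

\begin{Thm}[Jensen, Devlin, Velleman; see \cite{Devlin,Velleman}]\label{morass}
If $\omega_2$ is not inaccessible in $L$, then there is a neat simplified $(\omega_1,1)$-morass. In particular, there are ordinals $\theta_\beta$ and sets $F_{\beta\delta}$ of increasing maps $\theta_\beta\to\theta_\delta$, for $\beta<\delta\le\omega_1$, such that:
\begin{enumerate}
\item $\theta_0=1$, $\theta_{\omega_1}=\omega_2$, and $\theta_\beta$ is countable for $\beta<\omega_1$.
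\item $F_{\beta\delta}=\{g\circ f\mid f\in F_{\beta\gamma},\ g\in F_{\gamma\delta}\}$ whenever $\beta<\gamma<\delta$.
\item $F_{\beta,\beta+1}=\{\mathrm{id},f\}$, where, for some $\sigma<\theta_\beta$, $f$ is the identity below $\sigma$, $f(\sigma+j)=\theta_\beta+j$, and $\theta_{\beta+1}=\theta_\beta\cup f[\theta_\beta]$.
\item If $\delta$ is a limit, then $\theta_\delta$ is the union of the ranges of the maps in $\bigcup_{\beta<\delta}F_{\beta\delta}$. Given $f_i\in F_{\beta_i\delta}$ for $i<2$, there are $\gamma\in(\max(\beta_0,\beta_1),\delta)$, $g\in F_{\gamma\delta}$ and $f_i'\in F_{\beta_i\gamma}$ with $f_i=g\circ f_i'$.
\end{enumerate}
\end{Thm}

Several ingredients of our proofs are classical. The trees of conditions and the treatment of the Levy collapse follow Silver \cite{Silver}, whose theorem also underlies the Kurepa examples of \cite{FHK}. The condensation argument in Lemma~\ref{compare} is adapted from Jensen's proof of $\Diamond^+$, and Lemma~\ref{signature} uses Todor\v cevi\'c's walks \cite{Walks}. Building a model along a morass goes back to Jensen's gap-two transfer theorem (see \cite{Devlin}). The good ultrafilters of Section~\ref{Sec:two} were suggested by Ressayre's $\Sigma$-saturated models \cite{Ressayre}.

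\section{Model-Existence}\label{Sec:main}

Throughout this section $\alpha$ is a nonzero limit ordinal that is countable in $L$.

\begin{Def}
Let $\mathfrak L_\alpha$ be the structure $(L_{\aleph_\alpha},\in,\aleph_\gamma)_{\gamma<\alpha}$ as computed in $L$, and let $\kappa_\gamma$ be the constant symbol naming $\aleph_\gamma$. The sentence $\phi_\alpha$ is the conjunction of the following.
\begin{enumerate}
\item The first-order theory of $\mathfrak L_\alpha$.
\item Every element of $\kappa_0$ is one of $0,1,2,\dots$.
\item Every ordinal is below some $\kappa_\gamma$. For limit $\gamma<\alpha$, every ordinal below $\kappa_\gamma$ is below $\kappa_\delta$ for some $\delta<\gamma$.
\end{enumerate}
\end{Def}

This is an $\lomegaone$-sentence of $L$, and $\mathfrak L_\alpha\models\phi_\alpha$. Let $M\models\phi_\alpha$. We identify an element of $M$ with the set of its members in $M$. Cardinalities and cofinalities are the true ones unless stated otherwise. By clause (2), a set that is countable in $M$ is countable.

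Write $M_\gamma$ for the $\in$-structure $(L_{\kappa_\gamma})^M$, and put $M_\alpha=M$. These structures form a continuous chain, and $M_0$ is countable. Since $M_{\gamma+1}$ is the union of a chain of sets of size at most $|M_\gamma|$, we have $|M_{\gamma+1}|\le|M_\gamma|^+$. Hence $|M|\le\aleph_\alpha$.

We begin with two lemmas that limit the ill-foundedness of $M$.

\begin{Lem}\label{descend}
If $M\models\phi_\alpha$, then there is no decreasing $\omega_1$-sequence of ordinals of $M$.
\end{Lem}
\begin{proof}
We show by induction on $\gamma$ that there is no such sequence below $\kappa_\gamma$. The cases where $\gamma$ is $0$ or a limit are immediate. Suppose there is one below $\kappa_{\gamma+1}$, with first term $x$. The Milner--Rado theorem \cite{MR} says that an ordinal below $\kappa^+$ is a union of sets $X_n$, $n<\omega$, where $\otp(X_n)$ is at most the ordinal power $\kappa^n$. Apply it to $x$ in $M$. Some $X_n$ contains uncountably many terms of the sequence, so we obtain a lexicographically decreasing $\omega_1$-sequence of $n$-tuples from $\kappa_\gamma$. By the inductive hypothesis, a non-increasing $\omega_1$-sequence in $\kappa_\gamma$ is eventually constant. So the $n$ coordinates become constant one after another, a contradiction.
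\end{proof}

\begin{Def}
A \emph{cut} of $M$ is a bounded initial segment $I$ of the ordinals of $M$. The cut \emph{generated} by a bounded set of ordinals is its downward closure. A set $X\subseteq I$ is \emph{amenable} if $X\cap\xi\in M$ for all $\xi\in I$, and likewise for subsets of $I\times I$. A \emph{club} of $I$ is an unbounded amenable subset of $I$ that contains all of its limit points in $I$.
\end{Def}

\begin{Lem}\label{cuts}
Let $M\models\phi_\alpha$ and let $I$ be a cut of uncountable cofinality.
\begin{enumerate}
\item Suppose $R\subseteq I\times I$ is amenable and for each $\eta\in I$ there is $\zeta>\eta$ with $R(\eta,\zeta)$. Then every $\xi_0\in I$ begins an increasing sequence $\langle\xi_n\mid n<\omega\rangle\in M$ such that $R(\xi_n,\xi_{n+1})$ for all $n$ and $\sup_n\xi_n\in I$.
\item The common limit points of two unbounded amenable subsets of $I$ are unbounded in $I$. In particular, two clubs of $I$ intersect.
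\item If $X\in M$ is a set of ordinals and $X\cap I$ is unbounded in $I$, then $X$ has a limit point $b\notin I$ with $\cf^M(b)>\omega$.
\end{enumerate}
\end{Lem}
\begin{proof}
For (1), let $\xi_{n+1}$ be the least $\zeta>\xi_n$ with $R(\xi_n,\zeta)$, which exists by amenability. The sequence is bounded by some $\xi\in I$. It is therefore defined in $M$ by recursion from $R\cap(\xi\times\xi)$, and its supremum is at most $\xi$. For (2), let $R(\eta,\zeta)$ say that both sets meet the interval $(\eta,\zeta)$.

For (3), suppose that every limit point of $X$ of uncountable $M$-cofinality lies in $I$. Let $b_0$ be the supremum of these points in $M$. Then $X\setminus b_0$ has countable order type in $M$, so it is countable. As $\cf(I)>\omega$, it follows that $b_0\notin I$. But every ordinal below $b_0$ is in $I$, so $I$ is exactly the set of predecessors of $b_0$. Then $b_0$ is itself a limit point of $X$ with $\cf^M(b_0)>\omega$, contrary to our supposition.
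\end{proof}

We now study the step from $M_\gamma$ to $M_{\gamma+1}$. Fix $0<\gamma<\alpha$ and a structure $K$. Say that $M$ is \emph{over $K$} if $M\models\phi_\alpha$ and $M_\gamma=K$. Write $\kappa$ for the ordered set of ordinals of $K$, and $\cS(M)$ for the family of subsets of $\kappa$ that belong to $M$.

In $M$, the set $K$ consists of all sets of hereditary size less than $\kappa$. Hence all models over $K$ have the same bounded subsets of $\kappa$, and they agree about $<_L$ on $K$ and about cofinalities below $\kappa$. In particular, they agree on what a club of $\kappa$ is.

\begin{Lem}\label{compare}
Suppose $\cf(\kappa)>\omega$ and $M,M'$ are over $K$.
\begin{enumerate}
\item Either $\cS(M)\subseteq\cS(M')$ or $\cS(M')\subseteq\cS(M)$.
\item If $A\in\cS(M)\cap\cS(M')$ and $A'\in\cS(M')\setminus\cS(M)$, then $M'\models A<_LA'$.
\end{enumerate}
\end{Lem}
\begin{proof}
The ordinal $\gamma$ is a successor, so $\kappa$ is regular and uncountable in both models. We first prove the following.
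\begin{equation}\label{clubless}
\begin{gathered}
\text{If $A\in\cS(M)$ and $A'\in\cS(M')\setminus\cS(M)$,}\\
\text{then $A\cap\xi<_LA'\cap\xi$ for all $\xi$ in a club of $\kappa$.}
\end{gathered}
\end{equation}

Work in $M$. Take $N\prec L_{\kappa^+}$ of size $\kappa$ with $\kappa\cup\{A\}\subseteq N$, and list $\cP(\kappa)\cap N$ as $\langle B_\eta\mid\eta<\kappa\rangle$. Write $N$ as the union of a continuous chain of elementary submodels $N_\xi$ of size less than $\kappa$. For all $\xi$ in some club $E$ we have $A\in N_\xi$, $N_\xi\cap\kappa=\xi$ and $N_\xi\cap\cP(\kappa)=\{B_\eta\mid\eta<\xi\}$. By condensation, for $\xi\in E$ the set $\{B_\eta\cap\xi\mid\eta<\xi\}$ is an initial segment of $(\cP(\xi),<_L)$ that contains $A\cap\xi$.

Now leave $M$. It suffices to show that
\[F=\{\xi\in E\mid A'\cap\xi\ne B_\eta\cap\xi\text{ for all }\eta<\xi\}\]
is a club of $\kappa$. It is closed, and it is amenable because the restrictions of $E$, $A'$ and $\langle B_\eta\rangle$ to any $\xi\in\kappa$ lie in $K$. Let $R(\eta,\zeta)$ say that $\zeta\in E$ and $A'\cap\zeta\ne B_{\eta'}\cap\zeta$ for all $\eta'<\eta$. This relation is amenable for the same reason.

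Fix $\eta$. By regularity in $M$, there is $\zeta_0\in\kappa$ such that any two distinct sets among the $B_{\eta'}$, $\eta'<\eta$, differ below $\zeta_0$. At most one of these sets agrees with $A'$ below $\zeta_0$, and that one differs from $A'$ somewhere, since $A'\notin\cS(M)$. So $R(\eta,\zeta)$ holds for all large $\zeta\in E$. The suprema given by Lemma~\ref{cuts}(1) belong to $F$, so $F$ is unbounded. This proves \eqref{clubless}.

If (1) failed, then \eqref{clubless} and its symmetric version would give two disjoint clubs, contradicting Lemma~\ref{cuts}(2). If (2) failed, then $M'\models A'<_LA$. Condensation in $M'$ would give a club on which $A'\cap\xi<_LA\cap\xi$, and this contradicts \eqref{clubless} in the same way.
\end{proof}

For the case of countable cofinality we need a combinatorial fact about $L$. If $D$ is a set of ordinals, then $D(s)$ denotes its $s^{\text{th}}$ element.

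\begin{Lem}\label{inL}
Assume $V=L$ and let $\kappa=\aleph_\gamma$, where $0<\gamma<\omega_1$. Let $E=\{z<\kappa^+\mid L_z\prec L_{\kappa^+}\}$. For $\kappa<z<\kappa^+$, let $W_z$ be the $<_L$-least subset of $\kappa\times\kappa$ whose vertical sections are exactly the members of $\cP(\kappa)\cap L_z$. There are sets $D_x$ for limit $x\in(\kappa,\kappa^+)$, functions $a_\xi\colon E\to\kappa$ for $\omega\le\xi<\kappa$, and a function $\Gamma\subseteq L_\kappa$ such that:
\begin{enumerate}
\item $D_x\subseteq(\kappa,x)$ is club in $x$, $\otp(D_x)\le\kappa$, and $D_z=D_x\cap z$ for every limit point $z$ of $D_x$.
\item If $y<z$ are in $E$, then $a_\xi(y)<a_\xi(z)$ for all sufficiently large $\xi<\kappa$.
\item Let $F_x$ be the set of limit points $z\le x$ of $D_x$ that belong to $E$. If $\otp(D_x)\le\xi$, then $a_\xi$ is strictly increasing and continuous on $F_x$.
\item If $x\in E$, $\cf(x)>\omega$ and $\otp(D_x)\le\xi$, then
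\[\Gamma(\xi,a_\xi(x))=\langle W_{D_x(s)}\cap(\xi\times\xi)\mid s<\otp(D_x)\rangle.\]
\end{enumerate}
\end{Lem}
\begin{proof}
We first thin out the sequence of Theorem~\ref{square} in the usual way. Suppose $\mu<x$, $x$ is a limit, and all limit ordinals in $(\mu,x]$ are singular. Let $o(x)=\otp(C_x)$ and define by recursion on $x$
\[D^\mu_x=\begin{cases}
C_x\setminus(\mu+1)&\text{if }o(x)\le\mu,\\
\{C_x(t)\mid t\in D^\mu_{o(x)}\}&\text{if }o(x)>\mu.
\end{cases}\]
By induction, $D^\mu_x\subseteq(\mu,x)$ is club in $x$, has order type at most $\mu$, and satisfies $D^\mu_z=D^\mu_x\cap z$ at its limit points $z$. For the last claim in the second case, note that $z=C_x(t)$ for a limit point $t>\mu$ of $D^\mu_{o(x)}$, and then $o(z)=t$. By Theorem~\ref{square}(3), the set $D_x^\mu$ is computed correctly in any $L_\theta\models\mathrm{ZFC}^-$ in which all limit ordinals in $(\mu,x]$ are singular. Put $D_x=D_x^\kappa$. Then (1) holds, and $x\mapsto D_x$ is definable in $L_{\kappa^+}$.

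For $z\in E$, let $Y_\xi(z)$ be the set of elements definable in $L_z$ from $\xi+1$ and the first $\xi$ elements of $D_z$. Then $Y_\xi(z)\prec L_{\kappa^+}$ and $|Y_\xi(z)|=|\xi|$. Let $a_\xi(z)=Y_\xi(z)\cap\xi^+$, which is an ordinal below $\xi^+\le\kappa$. For $y\in E$, the set $Y_\xi(y)$ is definable in $L_{\kappa^+}$ from $y$ and $\xi$. Hence
\begin{equation}\label{mono}
y\in E\cap Y_\xi(z)\quad\text{implies}\quad a_\xi(y)<a_\xi(z).
\end{equation}

Given $y<z$ in $E$, choose $s$ with $y<D_z(s)$, and choose $\zeta$ such that the $<_L$-least map of $\kappa$ onto $D_z(s)$ sends $\zeta$ to $y$. Then $y\in Y_\xi(z)$ for all $\xi>s,\zeta$, and (2) follows from \eqref{mono}. If $\otp(D_x)\le\xi$ and $z\in F_x$, then $Y_\xi(z)$ is the Skolem hull of $(\xi+1)\cup(D_x\cap z)$ in $L_{\kappa^+}$. Together with \eqref{mono} this gives (3).

For (4) we must show that $\xi$ and $a=a_\xi(x)$ determine the displayed sequence, which is an element of $L_\kappa$. Let $\pi\colon L_\nu\to Y_\xi(x)$ invert the transitive collapse. Then $\pi$ is the identity below $a$, and $L_\nu\models a=\xi^+$. The ordinal $\bar\kappa=\pi^{-1}(\kappa)$ is the largest cardinal of $L_\nu$. Since $\gamma$ is countable and definable in $L_{\kappa^+}$, it is fixed by $\pi$. So the infinite cardinals of $L_\nu$ have order type $\gamma+1$.

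Let $\bar D=\pi^{-1}[D_x]$. As $D_x\subseteq Y_\xi(x)\subseteq L_x$, the set $\bar D$ is club in $\nu$ and $\pi$ is continuous on it. It has order type at most $\xi$, so $\nu$ is singular and $D^{\bar\kappa}_\nu$ is defined. If $\bar z<\nu$ is a limit point of $\bar D$, then $\pi(D^{\bar\kappa}_{\bar z})=D_{\pi(\bar z)}=D_x\cap\pi(\bar z)$, and hence $D^{\bar\kappa}_{\bar z}=\bar D\cap\bar z$. Since $\cf(\nu)>\omega$, the clubs $\bar D$ and $D^{\bar\kappa}_\nu$ have cofinally many common limit points. Therefore $\bar D=D^{\bar\kappa}_\nu$. Moreover $W_{D_x(s)}$ and $(W_{\bar D(s)})^{L_\nu}$ agree on $\xi\times\xi$. So $\xi$ and $\nu$ determine the displayed sequence.

It remains to show that $\xi$ and $a$ determine $\nu$. Suppose some $x'$ as in (4) yields the same $a$ and an ordinal $\nu'>\nu$. If $\nu$ were a cardinal of $L_{\nu'}$, then all cardinals of $L_\nu$ would be cardinals of $L_{\nu'}$. The infinite cardinals of $L_{\nu'}$ would then have order type at least $\gamma+2$, which is false. So $\nu$ is singular in $L_{\nu'}$, as are all limit ordinals in $(\bar\kappa,\nu)$. It follows that $\bar D=D_\nu^{\bar\kappa}\in L_{\nu'}$. But $L_\nu$ is the Skolem hull of $(\xi+1)\cup\bar D$ in itself, so $L_{\nu'}\models|\nu|\le|\xi|$. This is impossible, because $a<\nu$ and $L_{\nu'}\models a=\xi^+$.
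\end{proof}

For $\gamma<\alpha$, Lemma~\ref{inL} is a first-order statement about $\mathfrak L_\alpha$, so it holds in every model $M$ over $K$. We use the letters $E,W_z,D_x,F_x,a_\xi,\Gamma$ for the corresponding objects of $M$, choosing the $<_L$-least witnesses, and we write $\kappa^+$ for $\kappa_{\gamma+1}^M$.

\begin{Def}
Suppose $\cf(\kappa)=\omega$, and fix an increasing sequence $\langle\xi_n\mid n<\omega\rangle$ of infinite ordinals cofinal in $\kappa$. Let $M$ be over $K$ and let $J$ be a cut of cofinality $\omega_1$ that is bounded below $\kappa^+$. A sequence $\langle I_n\mid m\le n<\omega\rangle$ is a \emph{signature} of $(M,J)$ if there is $x$ such that $\otp(D_x)\le\xi_m$, the set $F_x\cap J$ is unbounded in $J$, and each $I_n$ is the cut generated by $a_{\xi_n}[F_x\cap J]$.
\end{Def}

\begin{Lem}\label{signature}
Suppose $\cf(\kappa)=\omega$ and $M,M'$ are over $K$.
\begin{enumerate}
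\item Let $J$ be generated by an increasing sequence $\langle y_i\mid i<\omega_1\rangle$ in $E$ that is bounded below $\kappa^+$. Then $(M,J)$ has a signature in which each $I_n$ is generated by a subset of $\{a_{\xi_n}(y_i)\mid i<\omega_1\}$.
\item Suppose $\Gamma^M=\Gamma^{M'}$, and $(M,J)$ and $(M',J')$ have a common signature. Then $(\cP(\kappa)\cap L_y)^M\subseteq\cS(M')$ for all $y\in J$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) We first find $x\notin J$ such that $D_x\cap J$ is unbounded in $J$. Suppose there is none. For successor $x$ put $D_x=\{x-1\}$. Start with any $x_0<\kappa^+$ outside $J$. Given $x_k\notin J$, choose $b_k\in J$ above all of $D_{x_k}\cap J$, and let $x_{k+1}=\min(D_{x_k}\setminus b_k)$. Then $x_{k+1}<x_k$ and $x_{k+1}\notin J$. Take $y\in J$ above all the $b_k$. Now $x_{k+1}=\min(D_{x_k}\setminus y)$ for every $k$. So this infinite decreasing sequence is defined by recursion in $M$, which is absurd.

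Fix such an $x$. The set $\{s\mid D_x(s)\in J\}$ has cofinality $\omega_1$, so it is bounded in $\kappa$. Replacing $x$ by a limit point of $D_x$ outside $J$ if necessary, we may assume $\otp(D_x)<\kappa$. By Lemma~\ref{cuts}(2), $F_x\cap J$ is unbounded in $J$.

After passing to a subsequence of the $y_i$, we can choose $z_i\in F_x$ with $z_i<y_i<z_{i+1}$ for all $i<\omega_1$. By Lemma~\ref{inL}(2), there are $m$ and an uncountable $Z\subseteq\omega_1$ such that $\otp(D_x)\le\xi_m$ and
\[a_{\xi_n}(z_i)<a_{\xi_n}(y_i)<a_{\xi_n}(z_{i+1})\qquad\text{for all }i\in Z\text{ and }n\ge m.\]
For $n\ge m$ the function $a_{\xi_n}$ is increasing on $F_x$. So $a_{\xi_n}[F_x\cap J]$ and $\{a_{\xi_n}(y_i)\mid i\in Z\}$ generate the same cut.

(2) Let $x\in M$ and $x'\in M'$ witness the common signature $\langle I_n\mid m\le n<\omega\rangle$. Primes denote objects of $M'$. Fix $n\ge m$ and write $\xi=\xi_n$. By Lemma~\ref{inL}(3), the sets $X=a_\xi[F_x]$ and $X'=a'_\xi[F'_{x'}]$ are closed and have largest elements. So both belong to $K$. Both are unbounded in $I_n$, which has cofinality $\omega_1$.

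By Lemma~\ref{cuts}(2) and (3), the set $X\cap X'$ has a limit point $b\notin I_n$ whose cofinality in $K$ is uncountable. Write $b=a_\xi(u)=a'_\xi(u')$ with $u\in F_x$ and $u'\in F'_{x'}$. Then $u\notin J$. By continuity, $u$ and $u'$ have uncountable cofinality in their respective models. Applying Lemma~\ref{inL}(4) in both models, we get
\[\langle W_{D_u(s)}\cap(\xi\times\xi)\mid s<\otp(D_u)\rangle=\Gamma(\xi,b)=
\langle W'_{D'_{u'}(s)}\cap(\xi\times\xi)\mid s<\otp(D'_{u'})\rangle.\]
Here $D_u=D_x\cap u$ and $D'_{u'}=D'_{x'}\cap u'$. So whenever $D_x(s)\in J$, the ordinal $D'_{x'}(s)$ is defined, and $W_{D_x(s)}$ agrees with $W'_{D'_{x'}(s)}$ on $\xi\times\xi$. Since $n\ge m$ was arbitrary, these two sets are equal. Thus all sections of $W_z$ belong to $\cS(M')$, for every $z\in D_x\cap J$. Such $z$ are unbounded in $J$.
\end{proof}

We call a forcing \emph{$\omega_2$-closed} if every decreasing sequence of length at most $\omega_1$ has a lower bound.

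\begin{Lem}\label{step}
Let $\bP$ be $\sigma$-closed and let $G\subseteq\bP$ be generic over $V$. Suppose $K\in V$ and $M\in V[G]$ is over $K$.
\begin{enumerate}
\item $\cS(M)\subseteq V$.
\item If CH holds in $V$ and $\bP$ is $\omega_2$-closed, then $\cS(M)\in V$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $p$ force that $\dot M$ is over $K$, and let $\dot\cS$ name $\cS(\dot M)$. Both $\bP$ and $\bP\times\bP$ are $\sigma$-closed, so they preserve $\omega_1$ and do not change whether $\cf(\kappa)=\omega$.

(1) If $\cf(\kappa)=\omega$, then each $A\in\cS(M)$ is determined by the countable sequence $\langle A\cap\xi_n\mid n<\omega\rangle$ of elements of $K$, so $A\in V$. Suppose $\cf(\kappa)>\omega$ and let $q\le p$. By Lemma~\ref{compare}(1) and symmetry, some $(q_0,q_1)\le(q,q)$ forces in $\bP\times\bP$ that the left interpretation of $\dot\cS$ is included in the right one. A subset of $\kappa$ lying in two mutually generic extensions lies in $V$. So $q_0$ forces $\dot\cS\subseteq V$, and such conditions are dense below $p$.

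(2) Suppose $p$ forces $\dot\cS\notin V$. By (1), for every $q\le p$ there is $A\in V$ such that $q$ does not decide ``$A\in\dot\cS$''.

\emph{Case 1: $\cf(\kappa)>\omega$.} Choose a decreasing sequence $\langle q_i\mid i<\omega_1\rangle$ below $p$, sets $A_i$, and conditions $r_i\le q_i$ such that
\[r_i\Vdash A_i\in\dot\cS\qquad\text{and}\qquad q_{i+1}\Vdash A_i\notin\dot\cS.\]
Let $G'$ be generic with $r_0\in G'$, and let $M'=\dot M^{G'}$. For $j>0$, force further over $V[G']$ below $r_j$, and let $M^j$ be the resulting interpretation of $\dot M$. Then $\cS(M^j)$ contains $A_j$ and omits $A_i$ for all $i<j$. As $A_0\in\cS(M')$, Lemma~\ref{compare}(1) gives $\cS(M^j)\subseteq\cS(M')$. Thus every $A_j$ belongs to $\cS(M')$. Now Lemma~\ref{compare}(2) gives $M'\models A_j<_LA_i$ whenever $i<j$. This contradicts Lemma~\ref{descend} in $V[G']$.

\emph{Case 2: $\cf(\kappa)=\omega$.} The set $\Gamma$ is a countable union of elements of $K$, so we may assume that $p$ decides it. Also, $p$ forces that $\kappa^+$ has cofinality greater than $\omega_1$. Otherwise $\dot\cS$ would consist of the sections of at most $\aleph_1$ sets $W_z$, each of them in $V$, and then $\dot\cS$ would be in $V$.

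We build conditions $q_t\le p$ for $t\in2^{\le\omega_1}$, decreasing along branches, taking lower bounds at limit levels. Given $q_t$ with $t$ of countable length, choose $A_t$ such that $q_t$ does not decide ``$A_t\in\dot\cS$''. For $u\in\{t^\frown0,t^\frown1\}$, choose $q_u\le q_t$ and a name $\dot y_u$ such that:
\begin{itemize}
\item $q_u$ forces that $\dot y_u\in E$ and that $\dot y_u$ is above all $\dot y_v$ with $v\subsetneq u$ of successor length;
\item $q_{t^\frown0}$ forces $A_t\notin\dot\cS$, and $q_{t^\frown1}$ forces $A_t\in(L_{\dot y_{t^\frown1}})^{\dot M}$;
\item $q_u$ decides $\langle a_{\xi_n}(\dot y_u)\mid n<\omega\rangle$.
\end{itemize}
Let $B\subseteq\kappa$ be the set of all values decided in the last clause. By CH, $|B|\le\aleph_1$.

Let $\Sigma$ be the set of all sequences $\langle I_n\mid m\le n<\omega\rangle$ of cuts generated by subsets of $B$. By closure, $\bP$ does not change $\Sigma$. By Lemma~\ref{descend}, applied in an extension, $\kappa$ contains no decreasing $\omega_1$-sequence. So every final segment of $B$ has a countable coinitial subset, and $B$ has at most $\aleph_1^{\aleph_0}=\aleph_1$ initial segments. It follows that $|\Sigma|\le\aleph_1$.

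For $f\in2^{\omega_1}$, let $\dot J_f$ name the cut generated by $\{\dot y_{f\restrict(i+1)}\mid i<\omega_1\}$. By Lemma~\ref{signature}(1), some $r_f\le q_f$ forces a particular member of $\Sigma$ to be a signature of $(\dot M,\dot J_f)$. Two distinct branches $f,g$ receive the same member of $\Sigma$. Say $t^\frown1\subseteq f$ and $t^\frown0\subseteq g$. Force with $\bP\times\bP$ below $(r_f,r_g)$, and let $M,M'$ be the two interpretations of $\dot M$. Lemma~\ref{signature}(2) gives $A_t\in\cS(M')$, although $r_g\Vdash A_t\notin\dot\cS$.
\end{proof}

\begin{Thm}\label{nonew}
Assume CH, and let $G$ be generic for an $\omega_2$-closed forcing. Then every model of $\phi_\alpha$ in $V[G]$ is isomorphic to a model in $V$.
\end{Thm}
\begin{proof}
Let $M\in V[G]$ be a model of $\phi_\alpha$. By recursion on $1\le\gamma\le\alpha$ we find an increasing chain of structures $K_\gamma\in V$ and an increasing chain of isomorphisms $M_\gamma\to K_\gamma$ in $V[G]$. We can start because $|M_1|\le\aleph_1$. At limit stages we take unions, which belong to $V$ because no countable sequences are added.

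For the successor step, replace $M$ by an isomorphic copy so that $M_\gamma=K_\gamma$. By Lemma~\ref{step}(2), $\cS(M)\in V$. In $L$, the structure $L_{\kappa^+}=H(\kappa^+)$ and the inclusion of $L_\kappa$ in it are interpreted in $(L_\kappa,\cP(\kappa),\in)$, by coding sets with well-founded extensional relations on subsets of $\kappa$. This interpretation is first-order, so it works in $M$ as well. Applying it in $V$ to $(K_\gamma,\cS(M))$, we obtain a structure $K_{\gamma+1}\supseteq K_\gamma$ that is isomorphic to $M_{\gamma+1}$ over $K_\gamma$.

Finally, the interpretations of the constants in $K_\alpha$ form a countable sequence, which belongs to $V$.
\end{proof}

\begin{Thm}\label{main}
The following hold for all nonzero limit ordinals $\alpha<\omega_1^L$ simultaneously.
\begin{enumerate}
\item In $L$, the sentence $\phi_\alpha$ has a model of size $\aleph_\beta$ for every $\beta\le\alpha$.
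\item Let $G$ be generic over $L$ for $\Col(\omega_2,\aleph_{\omega_1+1})^L$. In $L[G]$, GCH holds and all models of $\phi_\alpha$ have size at most $\aleph_2$.
\item Let $\mu$ be inaccessible in $L$, and let $G$ be generic over $L$ for $\Col(\omega_1,{<}\mu)^L$. In $L[G]$, GCH holds and all models of $\phi_\alpha$ have size at most $\aleph_1$.
\end{enumerate}
In particular, if ZFC is consistent, then it is consistent that model-existence in $\aleph_\beta$ is non-absolute between two models of ZFC+GCH for all $3\le\beta<\omega_1$.
\end{Thm}
\begin{proof}
For (1), take elementary submodels of $\mathfrak L_\alpha$. It is standard that both collapses preserve GCH and $\omega_1$.

The forcing in (2) is $\omega_2$-closed. By Theorem~\ref{nonew}, every model of $\phi_\alpha$ in $L[G]$ has an isomorphic copy in $L$. That copy has size at most $\aleph_\alpha^L$ in $L$, and so has size at most $\aleph_2$ in $L[G]$.

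For (3), suppose $M\models\phi_\alpha$ and $|M|\ge\aleph_2$ in $L[G]$. The least $\delta$ with $|M_\delta|\ge\aleph_2$ is a successor $\gamma+1$ with $\gamma>0$. We may assume that the universe of $K=M_\gamma$ is a subset of $\omega_1$. By the $\mu$-chain condition, $K\in L[G\restrict\lambda]$ for some $\lambda<\mu$, and $L[G]$ is a $\sigma$-closed extension of this model. By Lemma~\ref{step}(1), $\cS(M)\subseteq L[G\restrict\lambda]$. That model has fewer than $\mu$ subsets of $K$, and $\mu=\aleph_2^{L[G]}$. So $|M_{\gamma+1}|=|\cS(M)|\le\aleph_1$ in $L[G]$, a contradiction.

For the last assertion, given $\beta$, use (1) and (2) with any countable limit $\alpha\ge\beta$.
\end{proof}

\section{Model-Existence in \texorpdfstring{$\aleph_2$}{aleph-2}}\label{Sec:two}

In this section we show that the inaccessible cardinal in Theorem~\ref{main}(3) is necessary. Let $T$ be the theory ZFC$^-$ + CH + ``$V_{\omega+\omega}$ exists''. Fix a countable transitive model $N$ of $T$ and put $\Omega=\omega_2^N$. We will use a morass to stretch a structure on $\Omega$ that belongs to $N$ to one of true size $\aleph_2$. The next definition and lemma take place inside $N$.

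\begin{Def}
Let $\cC$ be a countable set of finitary relations on $\Omega$, let $X\subseteq\Omega$ be countable, and let $c\in X$. A \emph{$\cC$-shift of $X$ at $c$} is an increasing map $\pi\colon X\to\Omega$ such that $\pi$ is the identity on $X\cap c$, $\pi(c)$ is above every element of $X$, and $\pi$ preserves the relations in $\cC$ and their complements. Let $G_\cC$ be the set of $c\in\Omega$ such that every countable $X$ containing $c$ has a $\cC$-shift at $c$.
\end{Def}

\begin{Lem}\label{shifts}
In $N$, the sets $G_\cC$ generate a proper $\sigma$-complete filter.
\end{Lem}
\begin{proof}
If $\cC=\bigcup_k\cC_k$, then $G_\cC\subseteq\bigcap_kG_{\cC_k}$. So it is enough to show that each $G_\cC$ is nonempty. Otherwise, for each $c$ of cofinality $\omega_1$, choose a countable $X_c\ni c$ with no $\cC$-shift at $c$. By Fodor's lemma and CH, there is a stationary set of $c$ on which both $X_c\cap c$ and the isomorphism type of $(X_c,<,c,R)_{R\in\cC}$ are constant. Take $c<c'$ in this set with $X_c\subseteq c'$. The isomorphism from $X_c$ to $X_{c'}$ is a $\cC$-shift at $c$, a contradiction.
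\end{proof}

For a nonempty finite set $s$ of ordinals, let $\Omega^{(s)}$ be the set of increasing functions from $s$ to $\Omega$. We identify it with $[\Omega]^{|s|}\in N$. For $s\subseteq t$, restriction gives a projection $\Omega^{(t)}\to\Omega^{(s)}$, and a \emph{pullback} is a preimage under this projection. Below, filters and ideals that belong to $N$ are called $\sigma$-complete if they are so in $N$. Ideals may be improper, and $\cC$ always denotes a set of relations that is countable in $N$.

\begin{Def}~
\begin{itemize}
\item An ultrafilter $U$ on the algebra $\cP(\Omega^{(s)})\cap N$ is \emph{good} if the following holds for every sequence $\langle\cI_k\mid k<\omega\rangle\in N$ of $\sigma$-complete ideals on $\Omega^{(s)}$: if $U$ meets every $\cI_k$, then $U$ meets $\bigcap_k\cI_k$.
\item A \emph{system} on an ordinal $\theta$ assigns a good ultrafilter $U_s$ to each nonempty finite $s\subseteq\theta$, in such a way that $U_t$ projects to $U_s$ whenever $s\subseteq t$, and every $U_{\{i\}}$ contains all the sets $G_\cC$.
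\end{itemize}
\end{Def}

Taking $\cI_k=\cP(Y_k)\cap N$, we see that a good ultrafilter is closed under intersections of sequences $\langle Y_k\mid k<\omega\rangle\in N$.

\begin{Lem}\label{start}
There is a system on $1$.
\end{Lem}
\begin{proof}
Starting from the filter of Lemma~\ref{shifts}, build an increasing $\omega$-sequence of proper $\sigma$-complete filters, each in $N$. Since $N$ is countable, we can arrange to decide every subset of $\Omega$ in $N$ and to treat every sequence $\langle\cI_k\rangle\in N$ as follows. If the current filter $\cF$ is disjoint from some $\cI_k$, add to $\cF$ the complements of all members of $\cI_k$. Otherwise choose in $N$ sets $A_k\in\cF\cap\cI_k$; their intersection already lies in $\cF\cap\bigcap_k\cI_k$. The union of the filters is the required ultrafilter.
\end{proof}

The main step is to duplicate a final segment of a system.

\begin{Lem}\label{duplicate}
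Let $\langle U_s\rangle$ be a system on a countable ordinal $\theta$ and let $\sigma<\theta$. Let $f$ be the identity below $\sigma$, with $f(\sigma+j)=\theta+j$. Then there is a system $\langle U'_u\rangle$ on $\theta'=\theta\cup f[\theta]$ such that $U'_s=U'_{f[s]}=U_s$ for all nonempty finite $s\subseteq\theta$.
\end{Lem}
\begin{proof}
Let $s$ range over the finite subsets of $\theta$ that contain $\sigma$, and put $s^*=s\cup f[s]$. Suppose $x\in\Omega^{(s)}$ and $\pi$ is a shift at $x(\sigma)$ of a set containing the range of $x$. Define $x^\pi\in\Omega^{(s^*)}$ by $x^\pi(i)=x(i)$ and $x^\pi(f(i))=\pi(x(i))$ for $i\in s$. For $B\subseteq\Omega^{(s^*)}$ in $N$, define in $N$
\[Q_\cC(B)=\left\{x\in\Omega^{(s)}\ \middle|\ \begin{array}{l}\text{every countable $X$ containing the range of $x$}\\ \text{has a $\cC$-shift $\pi$ at $x(\sigma)$ with $x^\pi\in B$}\end{array}\right\}.\]
This set increases with $B$ and decreases with $\cC$, and $Q_\cC(\emptyset)=\emptyset$. For sequences in $N$ we have
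\begin{equation}\label{additive}
Q_\cC\Bigl(\bigcup_kB_k\Bigr)\subseteq\bigcup_kQ_\cC(B_k).
\end{equation}
Indeed, if $X_k$ witnesses $x\notin Q_\cC(B_k)$ for each $k$, then $\bigcup_kX_k$ witnesses that $x$ is not in the left side, because shifts restrict to shifts.

Call $B$ \emph{large} if $Q_\cC(B)\in U_s$ for all $\cC$. By \eqref{additive}, the union of two sets that are not large is not large. A \emph{condition} is a pair $(s,\cF)$, where $\cF\in N$ is a $\sigma$-complete filter on $\Omega^{(s^*)}$ consisting of large sets. It is extended by $(t,\cF')$ if $s\subseteq t$ and $\cF'$ contains the pullbacks of the members of $\cF$. Since $G_\cC\in U_{\{\sigma\}}$ for all $\cC$, the trivial filter on $\Omega^{(\{\sigma\}^*)}$ gives a condition. Every condition $(s,\cF)$ has extensions of the following three kinds.

\emph{(i) We can enlarge $s$ to any finite $t\supseteq s$.} If $B'$ is the pullback of $B$, then $Q_\cC(B')$ includes the pullback of $Q_\cC(B)$. So pullbacks of large sets are large, and we use the filter generated by the pullbacks of the members of $\cF$.

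\emph{(ii) Given $A\subseteq\Omega^{(s^*)}$ in $N$, we can add $A$ or its complement to $\cF$.} Otherwise there are $B_0,B_1\in\cF$ such that neither $B_0\cap A$ nor $B_1\setminus A$ is large. Then $B_0\cap B_1$ is not large, a contradiction.

\emph{(iii) Given $\sigma$-complete ideals $\langle\cI_k\mid k<\omega\rangle\in N$ on $\Omega^{(s^*)}$, we can add to $\cF$ either the complements of all members of some $\cI_k$, or a member of $\bigcap_k\cI_k$.} If for some $k$ all the sets $B\setminus A$ with $B\in\cF$ and $A\in\cI_k$ are large, then they generate a filter of the first sort. Suppose there is no such $k$. In $N$, let $\cJ_k$ be the family of sets $Y\subseteq\Omega^{(s)}$ that are disjoint from $Q_\cC(B\setminus A)$ for some $B\in\cF$, some $A\in\cI_k$ and some $\cC$. Each $\cJ_k$ is a $\sigma$-complete ideal, and by our supposition it meets $U_s$. As $U_s$ is good, there is $Y\in U_s\cap\bigcap_k\cJ_k$. Choose in $N$ witnesses $B_k,A_k,\cC_k$ for $Y\in\cJ_k$, and put
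\[B=\bigcap_kB_k\in\cF,\qquad A=\bigcap_kA_k\in\bigcap_k\cI_k,\qquad\cC=\bigcup_k\cC_k.\]
Since $B\setminus A\subseteq\bigcup_k(B_k\setminus A_k)$, it follows from \eqref{additive} that $Y$ is disjoint from $Q_\cC(B\setminus A)$. So $B\setminus A$ is not large, and by (ii) we can add $A$ to $\cF$.

Now build an $\omega$-sequence of conditions, each extending the previous one. There are countably many nonempty finite $u\subseteq\theta'$, and for each $u$ there are countably many sets and sequences of ideals on $\Omega^{(u)}$ in $N$. Treat each of them at some stage $(s,\cF)$ with $u\subseteq s^*$, which is possible by (i). For a set, apply (ii) to its pullback. For ideals $\cI_k$, apply (iii) to the ideals of those subsets of $\Omega^{(s^*)}$ whose projections lie in $\cI_k$. Let $U'_u$ consist of the sets whose pullbacks belong to one of the filters in the sequence. These are good ultrafilters, and they commute with projections.

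Finally, let $Y\in U_s$, and regard $Y$ as a relation on $\Omega$. Let $B$ be the set of $w\in\Omega^{(s^*)}$ such that $w\restrict s\notin Y$ or $w\restrict f[s]\notin Y$. A $\{Y\}$-shift preserves $Y$, so $Q_{\{Y\}}(B)$ is disjoint from $Y$. The same holds for the pullbacks of $B$ and $Y$. Hence no pullback of $B$ is large, and $B\notin U'_{s^*}$. This gives $U'_s=U'_{f[s]}=U_s$ when $\sigma\in s$, and the remaining cases follow by projection. In particular, each $U'_{\{i\}}$ contains all the sets $G_\cC$.
\end{proof}

\begin{Thm}\label{transfer}
Assume there is a neat simplified $(\omega_1,1)$-morass. Suppose some countable transitive model $N$ of $T$ satisfies ``$\phi$ is an $\lomegaone$-sentence with a model of size $\aleph_2$''. Then $\phi$ has a model of size $\aleph_2$.
\end{Thm}
\begin{proof}
We use the notation of Theorem~\ref{morass}. By recursion on $\delta\le\omega_1$ we construct systems $\langle U^\delta_s\rangle$ on $\theta_\delta$ such that
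\begin{equation}\label{commute}
U^\delta_{f[s]}=U^\beta_s\qquad\text{for all }\beta<\delta\text{ and }f\in F_{\beta\delta}.
\end{equation}
Lemma~\ref{start} handles $\delta=0$. Lemma~\ref{duplicate}, with clauses (2) and (3) of Theorem~\ref{morass}, handles successor stages.

Let $\delta$ be a limit. By clause (4), every finite subset of $\theta_\delta$ has the form $f[s]$ for some $\beta<\delta$ and $f\in F_{\beta\delta}$, so we may take \eqref{commute} as a definition. It is unambiguous. For if $f_0[s_0]=f_1[s_1]$, write $f_i=g\circ f'_i$ as in clause (4); then $f'_0[s_0]=f'_1[s_1]$ and the inductive hypothesis applies. Each requirement on a system concerns the subsets of a single finite set, so the result is a system. In the end we obtain a system $\langle U_s\rangle$ on $\omega_2$.

Let $\mathfrak A\in N$ be a model of $\phi$ with universe $\Omega$. Form the ultrapower of $\mathfrak A$ by each $U_s$, using the functions $g\colon\Omega^{(s)}\to\Omega$ that belong to $N$. Let $\mathfrak B$ be the direct limit of these ultrapowers. \L o\'s's theorem holds in $\mathfrak B$ for all subformulas of $\phi$, by induction. The existential step uses choice in $N$. The step for countable conjunctions uses the closure of each $U_s$ under intersections of countable sequences in $N$. Hence $\mathfrak B\models\phi$.

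Since $N$ is countable, $|\mathfrak B|\le\aleph_2$. The coordinate functions $x\mapsto x(i)$, for $i<\omega_2$, represent distinct elements, because the members of $\Omega^{(s)}$ are increasing. So $|\mathfrak B|=\aleph_2$.
\end{proof}

\begin{Thm}\label{lower}
Let $V\subseteq W$ be transitive models of ZFC+CH with the same ordinals, and let $\phi$ be an $\lomegaone$-sentence of $V$. Suppose $\phi$ has a model of size $\aleph_2$ in one of $V,W$ but not in the other. Then the latter has no neat simplified $(\omega_1,1)$-morass, and its $\omega_2$ is inaccessible in $L$.
\end{Thm}
\begin{proof}
Let $r\in V$ be a real coding $\phi$. In the universe where $\phi$ has a model of size $\aleph_2$, collapse a countable elementary submodel of a large $H(\theta)$ that contains $r$. This gives a countable transitive model of $T$ that contains $r$ and in which $\phi$ has a model of size $\aleph_2$. The existence of such a model is a $\Sigma^1_2(r)$ statement, so by Shoenfield's theorem it holds in both $V$ and $W$. Now apply Theorems~\ref{transfer} and~\ref{morass} in the other universe.
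\end{proof}

\begin{Cor}
The following are equiconsistent over ZFC.
\begin{enumerate}[(a)]
\item There is an inaccessible cardinal.
\item GCH holds, and model-existence in $\aleph_2$ is not absolute between $V$ and some forcing extension that satisfies GCH.
\end{enumerate}
\end{Cor}
\begin{proof}
If (a) holds, then (b) holds in $L$ by Theorem~\ref{main}(1) and (3). If (b) holds, then (a) holds in $L$ by Theorem~\ref{lower}.
\end{proof}

\section{Open Problems}

We close with three questions that our methods do not settle.
\begin{enumerate}
\item The sentences $\phi_\alpha$, like those of \cite{MS}, are incomplete. In \cite{FHK} there is a complete sentence for which model-existence in $\aleph_3$ is non-absolute. Does Theorem~\ref{main} hold for complete sentences?
\item The forcing in Theorem~\ref{main}(2) collapses cardinals. Without large cardinals, can model-existence in $\aleph_\omega$ be non-absolute between two models of GCH that have the same cardinals?
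\item By Theorem~\ref{transfer}, a sentence of $L$ that has a model of size $\aleph_2$ in some outer model of CH has one in $L$. Is the same true of $\aleph_3$, or of $\aleph_\omega$, for outer models of GCH?
\end{enumerate}

\end{document}
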